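\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\bi{\itshape\bfseries}

\title[Euler characteristic of primitive $T$-hypersurfaces]
{Euler characteristic and signature of primitive $T$-hypersurfaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bertrand says that a hypersurface patchworked from a
primitive triangulation has a real part whose Euler characteristic is the
signature of the complex part. We give a short proof from textbook facts.
The cell numbers of the triangulated real toric variety are the
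coefficients, in a binomial basis, of the Hilbert polynomial of the
differential forms on the complex toric variety. The conormal sequence and
Pascal's rule then give the theorem. No Hodge number is computed and no
degeneration is used.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The complex part of a real algebraic variety $Z$ constrains the topology
of its real part $\RR Z$. The Smith--Thom inequality, which extends
Harnack's bound for curves, says that the total $\ZZ_2$-Betti number of
$\RR Z$ is at most that of $Z$. When the two are equal and $Z$ is smooth,
projective and of even dimension, Rokhlin's congruence adds that the Euler
characteristic $\chi(\RR Z)$ and the signature $\sigma(Z)$ agree modulo
$16$.

Viro's combinatorial patchworking supplies many varieties for which these
two numbers agree exactly. It turns a convex triangulation of a lattice
polytope $\Delta$, with signs at the vertices, into a real hypersurface
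$Z$ of the toric variety $X_\Delta$. If the triangulation is primitive and
$X_\Delta$ is nonsingular, then
\begin{equation}\label{sc}
\chi(\RR Z)=\sigma(Z).
\end{equation}
This is the main theorem of Bertrand's paper \cite{Ber}, where it is also
put in tropical terms and applied to the construction of maximal surfaces.
Our purpose is to give a simpler proof of it.

The case of surfaces in $\PP^3$ is due to Itenberg \cite{Ite}. Bertrand
expands both sides of (\ref{sc}) in the Ehrhart coefficients of the faces
of $\Delta$, using the formulae of Danilov and Khovanskii \cite{DK} for
the Hodge numbers, and matches the expansions by identities on binomial
coefficients and Stirling numbers. Bertrand and Bihan \cite{BB} extended
the result to complete intersections. Renaudineau and Shaw \cite{RS}
deduce (\ref{sc}) from a spectral sequence in tropical homology, together
with the comparison between tropical homology and the $\chi_y$-genus in
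\cite{ARS}. Brugall\'e, L\'opez de Medrano and Rau \cite{BLR} carried that
method over to non-convex triangulations. The shortest earlier proof we
know is Brugall\'e's \cite{Bru}. It rests on the motivic nearby fiber, on
limit mixed Hodge structures, and on the existence of a semi-stable model
whose strata are complements of hyperplane arrangements. These later works
all prove more than (\ref{sc}), and we do not recover their further
results.

Apart from Viro's theorem, which defines the objects, our proof needs only
the affine charts of $X_\Delta$, Hilbert polynomials, Serre vanishing and
the symmetry $h^{p,q}=h^{q,p}$. It comes from one observation. A point
interior to a face $F$ of $\Delta$ has $2^{\dim F}$ copies in
$\RR X_\Delta$, and a monomial interior to $F$ carries $2^{\dim F}$
independent differential forms on $X_\Delta$. So the cell numbers of
$\RR X_\Delta$ govern both sides of (\ref{sc}), and comparing the two
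sides takes a few lines.

The ingredients are classical, and we prove each of them.
Lemma~\ref{real} is Itenberg's count \cite[Proposition~3.1]{Ite}, which
Bertrand also uses. The description of forms in Lemma~\ref{forms} goes
back to Danilov \cite{Dan}, and the resulting lattice point count is
Materov's toric Bott formula \cite{Mat}. Lemma~\ref{conormal} is a case of
the four-term formula of Kodaira and Spencer (see \cite[\S16]{Hir}), and
exact sequences of the same kind underlie \cite{DK}. What seems to be new
is to read Lemma~\ref{forms} as a statement about the cells of
$\RR X_\Delta$, and to combine the three lemmas directly.

\medskip
{\bf Organization of the material.} Section~\ref{prelim} contains the
definitions and the standard results we quote. The whole proof of
(\ref{sc}) is in Section~\ref{sigmachi}. In the appendix
(Section~\ref{appendix}) we check that it also covers simple polytopes, as
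Bertrand's proof does.

\section{Preliminaries}\label{prelim}

\subsection{Toric varieties}\label{toric}

Let $M=\ZZ^d$ with $d\ge1$, and let $\Delta\subset\RR^d$ be a
$d$-dimensional convex polytope with vertices in $M$. For a face $F$ of
$\Delta$, let $M_F$ be the lattice of integer vectors parallel to $F$. It
is a direct summand of $M$. For a point or a subset $A$ of $\Delta$, let
$F(A)$ be the smallest face containing $A$.

Until the appendix we assume that the toric variety $X=X_\Delta$ is
nonsingular. This means that, at each vertex $v$ of $\Delta$, the
primitive vectors $e_1,\dots,e_d$ along the edges leaving $v$ form a basis
of $M$. Then $X$ is a compactification of the torus $(\CC^*)^d$, covered
by charts $U_v\cong\CC^d$ with coordinates $x_i=z^{e_i}$. It carries an
ample line bundle $L$, whose sections over $U_v$ are the Laurent
polynomials in $z^v\,\CC[x_1,\dots,x_d]$ (see \cite{Ful}).

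A Laurent polynomial $f$ with Newton polytope $\Delta$ is a section of
$L$. Its zero scheme $Z\subset X$ is called a {\bi hypersurface with
Newton polytope} $\Delta$. No $x_i$ divides the local equation $z^{-v}f$,
so $Z$ is the closure of its part in the torus. We call $Z$
{\bi nondegenerate} if the restriction of a local equation to each torus
orbit has nonzero differential at all of its zeros. In that case $Z$ is
smooth.

\subsection{Combinatorial patchworking}\label{tcon}

Let $\tau$ be a triangulation of $\Delta$ with vertices in $M$. It is
{\bi primitive} if, for each simplex with vertices $a_0,\dots,a_k$, the
vectors $a_1-a_0,\dots,a_k-a_0$ are part of a basis of $M$. Equivalently,
all $d$-simplices have volume $1/d!$. It is {\bi convex} if its
$d$-simplices are the domains of linearity of a convex piecewise-linear
function $\nu$. Choose a sign $D(a)=\pm1$ at each vertex $a$ of $\tau$.

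Take one copy of $\Delta$ for each orthant of $(\RR^*)^d$, that is, for
each $\varepsilon\in\Hom(M,\{\pm1\})$. Glue the copies $\varepsilon$ and
$\varepsilon'$ along a face $F$ whenever $\varepsilon$ and $\varepsilon'$
agree on $M_F$, and call the result $\widetilde\Delta$. The copies of the
open simplices of $\tau$ form a cell decomposition of $\widetilde\Delta$.
The distinct copies of a simplex $s$ are indexed by
$\Hom(M_{F(s)},\{\pm1\})$, so the number of $k$-cells is
\begin{equation}\label{Nk}
N_k=\sum_{s\in\tau,\ \dim s=k}2^{\dim F(s)}.
\end{equation}

On the copy $\varepsilon$ of $\Delta$, consider the function that is
affine on each simplex and takes the value $D(a)\varepsilon(a)$ at each
vertex $a$. Along a face where two copies are glued, the two functions are
equal or opposite. Their zero sets therefore glue to a subset
$\widetilde H$ of $\widetilde\Delta$.

\begin{thm}[Viro; see {\cite{Vir}} and {\cite[Chapter~11, \S5]{GKZ}}]
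\label{viro}
Suppose that $\tau$ is convex. For small $t>0$, the polynomial
$\sum_a D(a)t^{\nu(a)}z^a$, summed over the vertices of $\tau$, defines a
nondegenerate real hypersurface $Z$ with Newton polytope $\Delta$, and the
pair $(\RR X,\RR Z)$ is homeomorphic to $(\widetilde\Delta,\widetilde H)$.
\end{thm}

When $\tau$ is also primitive, $Z$ is called a
{\bi primitive $T$-hypersurface}.

\subsection{Hilbert polynomials and the signature}\label{hilbert}

For a coherent sheaf $\mathcal F$ on $X$ or on $Z$, put
$\mathcal F(n)=\mathcal F\otimes L^{n}$. Since $L$ is ample,
\[
\chi(\mathcal F(n))=\sum_q(-1)^q\dim H^q(\mathcal F(n))
\]
is a polynomial function of $n\in\ZZ$, and it equals
$\dim H^0(\mathcal F(n))$ for large $n$ by Serre vanishing
\cite[III.5]{Har}. We write $\Omega^\bullet=\bigoplus_p\Omega^p$ for the
sheaf of regular differential forms of all degrees.

For $Z$ smooth, set $h^{p,q}(Z)=\dim H^q(Z,\Omega^p_Z)$ and
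\[
\sigma(Z)=\sum_{p+q\ \mathrm{even}}(-1)^p\,h^{p,q}(Z).
\]
By the Hodge index theorem, this is the signature of the intersection form
when $\dim Z$ is even \cite[Chapter~0, \S7]{GH}. In the sum
$\sum_{p,q}(-1)^qh^{p,q}(Z)$, the terms with $p+q$ odd cancel in pairs
because $h^{p,q}=h^{q,p}$, and the others have $(-1)^q=(-1)^p$. Hence
\begin{equation}\label{sig}
\sigma(Z)=\chi(\Omega_Z^\bullet).
\end{equation}

\section{Primitive $T$-hypersurfaces}\label{sigmachi}

\subsection{Statement}

\begin{thm}\label{main}
Suppose that $X_\Delta$ is nonsingular. Let $\widetilde H$ be built from a
primitive triangulation $\tau$ of $\Delta$ with any choice of signs, and
let $Z$ be any smooth hypersurface with Newton polytope $\Delta$. Then
\[
\chi(\widetilde H)=\sigma(Z).
\]
In particular, every primitive $T$-hypersurface $Z\subset X_\Delta$
satisfies $\chi(\RR Z)=\sigma(Z)$.
\end{thm}

The second assertion follows from the first by Theorem~\ref{viro}. The
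first does not require $\tau$ to be convex; in this form it is also the
hypersurface case of \cite[Theorem~1.3]{BLR}.

\begin{rem}
A compactified nonsingular real tropical hypersurface is homeomorphic to
the space $\widetilde H$ of its dual triangulation. So Theorem~\ref{main}
contains the tropical formulation of (\ref{sc}) given in \cite{Ber}.
\end{rem}

\subsection{Proof of Theorem \ref{main}}

Consider the two polynomials
\[
P(n)=\chi(\Omega_X^\bullet(n)),\qquad Q(n)=\chi(\Omega_Z^\bullet(n)).
\]
By (\ref{sig}), we must show that $\chi(\widetilde H)=Q(0)$. We express
$\chi(\widetilde H)$ and $P$ through the cell numbers $N_k$, and then
relate $P$ to $Q$.

\begin{lem}\label{real}
We have
$\displaystyle\chi(\widetilde H)=\sum_{k\ge1}(-1)^{k-1}(1-2^{-k})N_k$.
\end{lem}

\begin{proof}
Let $s\in\tau$ have vertices $a_0,\dots,a_k$. The copy $\varepsilon$ of
the open simplex $s$ misses $\widetilde H$ if the signs
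$D(a_i)\varepsilon(a_i)$ are all equal. Otherwise it meets $\widetilde H$
in a hyperplane section, which is one open $(k-1)$-cell. The signs are all
equal exactly when
\[
\varepsilon(a_i-a_0)=D(a_i)D(a_0)\qquad(1\le i\le k).
\]
The vectors $a_i-a_0$ are part of a basis of $M_{F(s)}$, so this happens
for a fraction $2^{-k}$ of the copies of $s$. Thus $\widetilde H$ has
$(1-2^{-k})N_k$ cells of dimension $k-1$.
\end{proof}

\begin{lem}\label{forms}
We have $\displaystyle P(n)=\sum_{k\ge0}N_k\binom{n-1}{k}$.
\end{lem}

\begin{proof}
Both sides are polynomials. By Serre vanishing, it is enough to show that
the right side equals $\dim H^0(X,\Omega_X^\bullet(n))$ for $n\ge1$.

Identify $u\in\CC^d$ with the form $\sum_j u_j\,dz_j/z_j$. A regular form
on the torus is then uniquely a finite sum
$\omega=\sum_{m\in M}z^m\omega_m$ with $\omega_m\in\bigwedge\CC^d$. It is
a global section of $\Omega^\bullet_X(n)$ if and only if $z^{-nv}\omega$
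is regular on $U_v$ for every vertex $v$ of $\Delta$. On $U_v$ we have
$dx_i=x_ie_i$, so the regular forms there have the basis
\[
x^c\bigwedge_{i\in I}e_i,\qquad c\in\ZZ_{\ge0}^d,\quad
I\subset\{i: c_i>0\}.
\]
Regularity on $U_v$ therefore means that, whenever $\omega_m\ne0$,
\[
m=nv+\sum_i c_ie_i\ \text{ with all } c_i\ge0,
\qquad\text{and}\qquad
\omega_m\in\bigwedge\operatorname{span}\{e_i:c_i>0\}.
\]
The first condition, imposed at all $v$, says that $m/n\in\Delta$. The
span in the second is then the direction of the smallest face containing
$v$ and $m/n$. That face contains $F(m/n)$, and equals it when $v$ is a
vertex of $F(m/n)$. Hence
\[
H^0(X,\Omega_X^\bullet(n))=\bigoplus_{m\in n\Delta\cap M}
z^m\bigwedge\bigl(M_{F(m/n)}\otimes\CC\bigr).
\]

Group the points $m$ according to the open simplex $s$ of $\tau$ that
contains $m/n$. Each contributes $2^{\dim F(s)}$ to the dimension. If $s$
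has vertices $a_0,\dots,a_k$, then by primitivity these points are the
sums $\sum_i n_ia_i$, where $n_0,\dots,n_k$ are positive integers with sum
$n$. There are $\binom{n-1}{k}$ of them, and (\ref{Nk}) gives the formula.
\end{proof}

\begin{lem}\label{conormal}
We have $P(n+1)-P(n)=Q(n+1)+Q(n)$.
\end{lem}

\begin{proof}
The ideal sheaf of $Z$ is $L^{-1}$, and its conormal bundle is
$L^{-1}|_Z$. Restriction to $Z$ and the exterior powers of the conormal
sequence give exact sequences
\begin{gather}
0\to\Omega_X^p(n)\to\Omega_X^p(n+1)\to\Omega_X^p(n+1)|_Z\to0,
\label{ex1}\\
0\to\Omega_Z^{p-1}(n)\to\Omega_X^p(n+1)|_Z\to\Omega_Z^p(n+1)\to0.
\label{ex2}
\end{gather}
Summing over $p$, we see that both sides of the lemma equal
$\chi(\Omega_X^\bullet(n+1)|_Z)$.
\end{proof}

To conclude, write $Q(n)=\sum_{k\ge0}g_k\binom{n-1}{k}$. This is possible
because the polynomials $\binom{n-1}{k}$ form a basis of $\QQ[n]$. By
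Lemma~\ref{forms} and Pascal's rule
$\binom nk=\binom{n-1}{k}+\binom{n-1}{k-1}$, comparing the coefficients of
$\binom{n-1}{k-1}$ in Lemma~\ref{conormal} gives
\begin{equation}\label{Ng}
N_k=2g_{k-1}+g_k\qquad(k\ge1).
\end{equation}
Substitute this in Lemma~\ref{real} and collect the terms in $g_k$:
\[
\chi(\widetilde H)
=\sum_{k\ge0}(-1)^k\bigl[(2-2^{-k})-(1-2^{-k})\bigr]g_k
=\sum_{k\ge0}(-1)^kg_k .
\]
Since $\binom{-1}{k}=(-1)^k$, the last sum is $Q(0)=\sigma(Z)$. This
proves Theorem~\ref{main}.\qed

\begin{example}
For cubic surfaces in $\PP^3$ one has
$(N_0,N_1,N_2,N_3)=(44,260,432,216)$, and (\ref{Ng}) gives
$(g_0,g_1,g_2)=(49,162,108)$. The Euler characteristic is
$130-324+189=-5$, and the signature is $49-162+108=-5$.
\end{example}

\section{Appendix: simple polytopes}\label{appendix}

A $d$-dimensional polytope is {\bi simple} if exactly $d$ edges leave each
vertex. Bertrand remarks that (\ref{sc}) remains true for such polytopes,
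although $X$ and $Z$ may then have quotient singularities. The proof above
gives this as well.

Section~\ref{tcon}, including Viro's theorem, is valid for every lattice
polytope. On a normal variety, let $\Omega^p$ now denote the sheaf of
Zariski forms, that is, the direct image of the sheaf of $p$-forms on the
smooth locus. We use two standard facts (see \cite[\S1]{Ste}, and also
\cite{Bri} for the first).
\begin{enumerate}
\item[(a)] If a finite group $G$ acts on a smooth affine variety $W$, the
Zariski forms on $W/G$ are the $G$-invariant regular forms on $W$.
\item[(b)] The cohomology of a projective variety $Y$ with quotient
singularities has a pure Hodge structure with
$H^{p,q}\cong H^q(Y,\Omega_Y^p)$. In particular $h^{p,q}=h^{q,p}$.
\end{enumerate}

\begin{thm}
Theorem~\ref{main} holds for every simple polytope $\Delta$, with $Z$
assumed nondegenerate instead of smooth.
\end{thm}

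\begin{proof}
At a vertex $v$, choose rational vectors $e_1,\dots,e_d$ along the edges
leaving $v$ such that the lattice $M'$ they generate contains $M$. Then
$U_v=\CC^d/G$, where the finite group $G=\Hom(M'/M,\CC^*)$ acts diagonally
on the coordinates $x_i=z^{e_i}$. The quotient map is an unramified
covering from each torus orbit of $\CC^d$ onto an orbit of $U_v$. By
nondegeneracy, the invariant function $z^{-v}f$ therefore defines a smooth
hypersurface $Z'\subset\CC^d$, and $Z\cap U_v=Z'/G$. So (\ref{sig}) holds
by (b).

Lemma~\ref{real} is unchanged. By (a), the regular forms on $U_v$ have the
basis displayed in the proof of Lemma~\ref{forms}, restricted to those $c$
with $\sum_i c_ie_i\in M$. These are the only exponents occurring in that
proof, so Lemma~\ref{forms} is unchanged too.

Finally, the sequences (\ref{ex1}) and (\ref{ex2}) for the smooth pair
$Z'\subset\CC^d$ are $G$-equivariant, and taking invariants is exact. By
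(a), we obtain (\ref{ex1}) and (\ref{ex2}) over each $U_v$. The maps agree
on overlaps, because they are determined by their restrictions to the
torus. So Lemma~\ref{conormal} holds, and the final computation is the
same.
\end{proof}

\end{document}
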